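# Sharp conditions for the Γ-stability of non-local functionals with varying measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braides and Dal Maso proved that the functionals $\int f(u(x),u(y))\,d\mu_k+\int g_k(x,\nabla u)\,dx$ are stable under Γ-convergence in $W^{1,p}_0$ if the measures converge in a Sobolev cut norm and $f$ satisfies a truncation inequality. We replace both hypotheses by weaker ones and prove that the new hypotheses are necessary. For the measures, the exact condition is narrow convergence together with an explicit Wolff-potential condition on the marginals. If the narrow limit does not charge the diagonal, stability for one non-constant symmetric integrand already forces this condition. For the integrand, the exact condition is a one-dimensional approximation property. It fails for $(t-2s)^4$, for which stability can fail even under cut-norm convergence. We also treat $N$-fold integrals and singular kernels of infinite mass.

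## 1. Introduction

### 1.1 Setting

Let $1<p<\infty$, $p'=p/(p-1)$, and let $\Omega\subset\mathbb R^d$ be bounded and open. Put $X=W^{1,p}_0(\Omega)$, with norm $\|u\|=\|\nabla u\|_{L^p}$. Elements of $X$ are extended by zero and identified with their Borel quasicontinuous representatives. A finite positive measure on $\Omega$ is *diffuse* if it vanishes on Borel sets of zero $p$-capacity. *Narrow* convergence means convergence against bounded continuous functions.

Fix $N\ge1$. Bold letters denote $N$-tuples, and maps act on them componentwise: $u(\mathbf x)=(u(x_1),\dots,u(x_N))$. For a finite positive measure $\mu$ on $\Omega^N$, let $\bar\mu$ be the sum of its $N$ marginals. Call $\mu$ *admissible* if $\bar\mu$ is diffuse.

Throughout, $\mu_k$ and $\mu$ are admissible. For a continuous $f:\mathbb R^N\to[0,\infty)$ and $u\in X$, set
$$F_k(u)=\int_{\Omega^N} f(u(\mathbf x))\,d\mu_k,\qquad G_k(u)=\int_\Omega g_k(x,\nabla u)\,dx ,$$
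and define $F,G$ in the same way from $\mu,g$. Here $g_k,g$ are Carathéodory functions lying between $c_0|\xi|^p$ and $c_1|\xi|^p+a(x)$, with $c_0,c_1>0$ and $a\in L^1(\Omega)$.

We always assume that $G_k$ Γ-converges to $G$. Γ-convergence refers to the weak topology of $X$. By coercivity it is described by sequences [9, Prop. 8.10]. The question is when
$$F_k+G_k\ \text{ Γ-converges to }\ F+G. \tag{S}$$

We write $\tau_\lambda(s)=\max\{-\lambda,\min\{s,\lambda\}\}$, and $\Delta$ for the diagonal of $\Omega^2$.

### 1.2 Previous results

For $N=2$, Braides and Dal Maso [5] introduced the Sobolev cut norm
$$\|\mu\|_\square=\sup\Big\{\Big|\int\varphi(x)\psi(y)\,d\mu\Big|:\varphi,\psi\in C_c^\infty(\Omega),\ \|\varphi\|,\|\psi\|\le1\Big\}.$$
Their main theorem [5, Thm 5.1] gives (S) for measures of finite cut norm under two hypotheses:
$$\|\mu_k-\mu\|_\square\to0\quad\text{and}\quad\mu_k(\Omega^2)\to\mu(\Omega^2), \tag{1}$$
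$$f(\tau_\lambda(\mathbf s))\le C(1+f(\mathbf s))\quad\text{for all }\mathbf s\text{ and an unbounded set of }\lambda>0. \tag{2}$$

To my knowledge this is the best available result on (S) for general measures and integrands. Their later work goes in other directions.

- The compactness theorem of [6] concerns integrals with respect to Lebesgue measure that are uniformly dominated away from $\Delta$. It allows concentration on $\Delta$ that changes the local term.
- For $p=2$ and $f=|s-t|^2$, the paper [7] represents Γ-limits by measures, building on the theory of Dirichlet forms (cf. [13]). These measures need not be the narrow limits. For $p\ne2$ and $p\le d$, it shows that the Γ-limit need not be a double integral.

### 1.3 New results

For a finite signed measure $\sigma$ on $\Omega$, let
$$\|\sigma\|_*=\sup\Big\{\Big|\int\varphi\,d\sigma\Big|:\varphi\in C_c^\infty(\Omega),\ \|\varphi\|\le1,\ \|\varphi\|_\infty\le1\Big\}.$$
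Our condition on the measures is
$$\mu_k\to\mu\ \text{ narrowly in }\Omega^N,\qquad \|\bar\mu_k-\bar\mu\|_*\to0. \tag{M}$$

Let $\mathcal T$ be the set of bounded Lipschitz functions $\phi:\mathbb R\to\mathbb R$ with $\phi(0)=0$. Our condition on the integrand is that, for every finite positive measure $\pi$ on $\mathbb R^N$ with $\int f\,d\pi<\infty$ and every $0\le\omega\in L^1(\mathbb R)$,
$$\inf_{\phi\in\mathcal T}\Big\{\int f(\phi(\mathbf s))\,d\pi+\int_{\mathbb R}|\phi'-1|^p\,\omega\,dt\Big\}\le\int f\,d\pi. \tag{T}$$
It depends only on $f$ and $p$.

**Theorem 1 (stability).** *Assume* (M). *If $p\le d$, assume also* (T). *Then* (S) *holds. If $G_k\to G$ in the sense of Mosco, then so does $F_k+G_k\to F+G$.*

Section 6 shows that (1) implies (M) and (2) implies (T), and that for $p\le d$ neither implication can be reversed. The next two theorems show that neither new hypothesis can be weakened. Define the truncated Wolff potential
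$$W_r^\nu(x)=\int_0^r\Big(\frac{\nu(B(x,t))}{t^{d-p}}\Big)^{1/(p-1)}\frac{dt}t .$$

**Theorem 2 (the exact condition on the measures).** *For any fixed sequence $G_k$ as above, the following are equivalent.*

1. *Condition* (M) *holds.*
2. *$\mu_k\to\mu$ narrowly and, for every $\varepsilon>0$,*
$$\lim_{r\to0}\limsup_{k\to\infty}\ \bar\mu_k\big(\{W_r^{\bar\mu_k}>\varepsilon\}\big)=0 .$$
3. *$F_k(u_k)\to F(u)$ whenever $f$ is bounded and $u_k\rightharpoonup u$ in $X$.*
4. (S) *holds for every bounded $f$.*

*If $N=2$, $\mu_k\to\mu$ narrowly and $\mu(\Delta)=0$, they are also equivalent to:*

5. (S) *holds for at least one non-constant $f$ with $f(s,t)=f(t,s)$.*

In the last setting, stability of $|s-t|^2$ with one sequence of local terms therefore implies stability of every integrand satisfying (T), with every sequence of local terms.

**Theorem 3 (the exact condition on the integrand).** *Let $p\le d$.*

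(a) *Suppose $\Omega$ has Lipschitz boundary near at least one boundary point. If $f$ violates* (T), *there are admissible $\mu_k\to\mu$ in total variation such that* (S) *fails for $G_k=G=\|\cdot\|^p$.*

(b) *Let $N=2$ and $f(s,t)=(t-2s)^4$. For every $\Omega$ there are measures of finite cut norm satisfying* (1) *such that* (S) *fails for every sequence $G_k$.*

Convergence in total variation implies (M). So on the domains in (a), an integrand is stable along all sequences satisfying (M) if and only if it satisfies (T). Part (b) shows that (2) cannot simply be deleted from the theorem of [5].

The method also handles infinite measures.

**Theorem 4 (singular kernels).** *Let $\Lambda_k,\Lambda$ be positive Borel measures on $\Omega^2\setminus\Delta$. Suppose that $\mu_k=|x-y|^p\Lambda_k$ and $\mu=|x-y|^p\Lambda$ are admissible and satisfy* (M), *and that $\mu\le K(x-y)\,dx\,dy$ with $K\in L^1(\mathbb R^d)$. If $h$ is continuous and $0\le h(s,t)\le C|s-t|^p$, then*
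$$\int h(u(x),u(y))\,d\Lambda_k+G_k(u)\quad\text{Γ-converges to}\quad\int h(u(x),u(y))\,d\Lambda+G(u).$$

This includes the fractional limit kernels $|x-y|^{-d-\alpha p}$ with $0<\alpha<1$.

The main borrowed tools are Wolff's inequality [11] and the Lipschitz truncation of Acerbi and Fusco [1], with levels chosen as in [10]. The norm $\|\cdot\|_*$ is suggested by the $L^1+W^{-1,p'}$ decomposition of diffuse measures [4]. Capacity tests for the convergence of diffuse measures also appear, for a different problem, in [3].

## 2. The condition on the marginals

We use the following standard facts [2, 12].

- A sequence converges weakly in $X$ if and only if it is bounded in $X$ and converges in $L^p$.
- A strongly convergent sequence has a subsequence converging quasi-everywhere (q.e.).
- Each $u\in X$ is a strong and q.e. limit of functions in $C_c^\infty(\Omega)$. These can be taken bounded by $M$ if $|u|\le M$.
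- Quasicontinuous functions that agree a.e. on an open set agree q.e. there.
- Sets of zero capacity are $\mathcal H^{d-1}$-null.

**Lemma 5.** *If $\nu$ is diffuse and $z_k\rightharpoonup0$ in $X$, then $\int 1\wedge|z_k|\,d\nu\to0$.*

*Proof.* We have $1\wedge|z_k|\rightharpoonup0$. Suppose the integrals are at least $\delta>0$ along a subsequence. By Mazur's lemma, convex combinations of that subsequence tend to $0$ strongly, and we may assume q.e. Their integrals are still at least $\delta$, contradicting dominated convergence. ∎

The next lemma is classical [11], [2, §§4.5, 6.3]. We recall how it follows from Wolff's inequality. Put $\|z\|_{(r)}^p=\int_{\mathbb R^d}(|\nabla z|^p+r^{-p}|z|^p)\,dx$.

**Lemma 6.** *Let $p\le d$, let $\sigma$ be diffuse, and let $r,\varepsilon>0$. There is $C=C(d,p)$ such that:*

(a) *$\int|z|\,d\sigma\le C\|z\|_{(r)}\big(\int W^\sigma_r\,d\sigma\big)^{1/p'}$ for all $z\in X$.*

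(b) *There is $z\in W^{1,p}(\mathbb R^d)$ with $0\le z\le1$, $z=1$ on the open set $\{W_r^\sigma>\varepsilon\}$, and $\|z\|_{(r)}^p\le C\varepsilon^{1-p}\sigma(\Omega)$.*

*Proof.* Replacing $z$ by $z(r\,\cdot)$ and $\sigma$ by $r^{p-d}\sigma(r\,\cdot)$ reduces the lemma to $r=1$. Let $\mathcal G$ be the Bessel kernel of order one. Convolution with $\mathcal G$ is an isomorphism of $L^p$ onto $W^{1,p}(\mathbb R^d)$. Wolff's inequality states that $\|\mathcal G*\sigma\|_{p'}^{p'}$ and $\int W_1^\sigma d\sigma$ are comparable for every positive measure $\sigma$. Hölder's inequality then gives (a) for smooth $z$, and Fatou's lemma gives the general case.

For (b), let $E\subset\{W_1^\sigma>\varepsilon\}$ be compact. Its Bessel capacitary measure $\gamma$ is carried by $E$ and satisfies $\gamma(E)=\|\mathcal G*\gamma\|_{p'}^{p'}=\operatorname{Cap}(E)$. By the inequalities of Wolff and Chebyshev, $W_1^\gamma\le C$ on a set $E'\subset E$ with $\gamma(E')\ge\gamma(E)/2$.

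Each point of $E'$ is therefore the centre of a ball $B$ of radius at most $1$ with $\gamma(B)\le C\varepsilon^{1-p}\sigma(B)$. Besicovitch's covering theorem gives $\operatorname{Cap}(E)\le C\varepsilon^{1-p}\sigma(\Omega)$. The same bound follows for the open set $\{W^\sigma_1>\varepsilon\}$. Truncating an almost optimal potential for this set at $1$ gives $z$. ∎

**Proposition 7.** *Let $\nu_k,\nu$ be diffuse, with $\nu_k\to\nu$ narrowly. The following are equivalent.*

(a) *$\|\nu_k-\nu\|_*\to0$.*

(b) *$\int1\wedge|z_k|\,d\nu_k\to0$ whenever $z_k\rightharpoonup0$ in $X$.*

(c) *$\lim_{r\to0}\limsup_k\nu_k(\{W_r^{\nu_k}>\varepsilon\})=0$ for every $\varepsilon>0$.*

*Proof.* Note that (b) passes to subsequences, by setting the missing $z_k$ equal to zero.

*(a)⇒(b).* Let $q_k=1\wedge|z_k|$. By bounded q.e. approximation,
$$\Big|\int q_k\,d(\nu_k-\nu)\Big|\le\max\{1,\|q_k\|\}\,\|\nu_k-\nu\|_*\to0 .$$
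Now apply Lemma 5.

*(b)⇒(a).* Suppose that along a subsequence $|\int\varphi_k\,d(\nu_k-\nu)|\ge\delta>0$, with $\varphi_k$ as in the definition of $\|\cdot\|_*$. We may assume $\varphi_k\rightharpoonup\varphi$. Take $\psi_j\in C_c^\infty(\Omega)$ with $|\psi_j|\le1$ and $\psi_j\to\varphi$ in $X$. Let $j(k)\to\infty$ so slowly that $\int\psi_{j(k)}\,d(\nu_k-\nu)\to0$. Then $z_k=(\varphi_k-\psi_{j(k)})/2$ tends weakly to $0$ and $|z_k|\le1$. By (b) and Lemma 5, $\int|z_k|\,d(\nu_k+\nu)\to0$, a contradiction.

If $p>d$, then (b) holds because $z_k\to0$ uniformly, and (c) holds because $W_r^{\nu_k}\le Cr^{(p-d)/(p-1)}$. So let $p\le d$.

*(c)⇒(b).* Apply Lemma 6(a) to the restriction of $\nu_k$ to $\{W_r^{\nu_k}\le\varepsilon\}$. This gives
$$\int1\wedge|z_k|\,d\nu_k\le\nu_k(\{W_r^{\nu_k}>\varepsilon\})+C\|z_k\|_{(r)}\big(\varepsilon\nu_k(\Omega)\big)^{1/p'}.$$
For fixed $r$ we have $\limsup_k\|z_k\|_{(r)}\le\sup_k\|z_k\|$. Let $k\to\infty$, then $r\to0$, then $\varepsilon\to0$.

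*(b)⇒(c).* If (c) fails, there are $\varepsilon,\delta>0$, a subsequence, and radii $r_k\to0$ with $\nu_k(\{W_{r_k}^{\nu_k}>\varepsilon\})\ge2\delta$. Lemma 6(b) gives $0\le z_k\le1$, equal to $1$ on these sets, with $\|\nabla z_k\|_{L^p}\le C$ and $\|z_k\|_{L^p}\le Cr_k$. Choose $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\int(1-\zeta)\,d\nu<\delta$. Then $\zeta z_k\rightharpoonup0$ in $X$, but $\int\zeta z_k\,d\nu_k\ge\delta$ for large $k$. This contradicts (b). ∎

**Proposition 8.** *Let $\mu_k\to\mu$ narrowly, and let $u_k,u\in X$. Suppose that either $u$ is continuous and $u_k\to u$ uniformly, or* (M) *holds and $u_k\rightharpoonup u$. Then the images of $\mu_k$ under $\mathbf x\mapsto(\mathbf x,u_k(\mathbf x))$ converge narrowly to the image of $\mu$ under $\mathbf x\mapsto(\mathbf x,u(\mathbf x))$.*

*Proof.* It suffices to test with a bounded Lipschitz function $h$ on $\Omega^N\times\mathbb R^N$. Put $I_k(v)=\int h(\mathbf x,v(\mathbf x))\,d\mu_k$, and define $I$ likewise from $\mu$. Then $I_k(\psi)\to I(\psi)$ for continuous $\psi$, and
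$$|I_k(v)-I_k(v')|\le C\int1\wedge|v-v'|\,d\bar\mu_k .$$
This settles the first case.

In the second case, take $\psi_j\in C_c^\infty(\Omega)$ converging to $u$ strongly and q.e. Then $I(\psi_j)\to I(u)$. If $j(k)\to\infty$ slowly enough, $I_k(\psi_{j(k)})\to I(u)$. Since $u_k-\psi_{j(k)}\rightharpoonup0$, Proposition 7(b) gives $I_k(u_k)-I_k(\psi_{j(k)})\to0$. ∎

## 3. Proof of Theorems 1 and 4

Put $c_2=2^{p-1}c_1$.

**Lemma 9.** *For $u\in X$ and $\eta>0$ there are $w_k\in X$, equi-Lipschitz on $\mathbb R^d$, such that*
$$\|w_k\|_\infty\to0,\qquad\limsup_kG_k(u+w_k)\le G(u)+\eta .$$
*If $G_k\to G$ in the sense of Mosco, we can also have $\|w_k\|\to0$.*

*Proof.* Take $z_k\rightharpoonup0$ with $G_k(u+z_k)\to G(u)$. Let $m_k$ be the Hardy–Littlewood maximal function of $|\nabla z_k|$. It is bounded in $L^p(\mathbb R^d)$, and outside a null set
$$|z_k(x)-z_k(y)|\le C|x-y|\,(m_k(x)+m_k(y)).$$
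Fix $n\in\mathbb N$. Since $\sum_{j\ge1}2^{jp}|\{m_k>2^j\}|\le C$, there is $\lambda_k\in\{2,4,\dots,2^n\}$ with $\lambda_k^p|\{m_k>\lambda_k\}|\le C/n$. By McShane's extension theorem, some $C\lambda_k$-Lipschitz function $\hat z_k$ equals $z_k$ a.e. on $\{m_k\le\lambda_k\}$.

Choose positive $\varepsilon_k\to0$ with $|\{|z_k|>\varepsilon_k\}|\to0$, and set
$$\delta_k=\min\{\varepsilon_k,\operatorname{dist}(\cdot,\mathbb R^d\setminus\Omega)\},\qquad w_k=\max\{-\delta_k,\min\{\hat z_k,\delta_k\}\}.$$
Then $w_k$ is $C\lambda_k$-Lipschitz, vanishes outside $\Omega$, and tends to $0$ uniformly. In particular $w_k\in X$. Up to a null set, $E_k=\{w_k\ne z_k\}$ is contained in
$$\{m_k>\lambda_k\}\cup\{|z_k|>\varepsilon_k\}\cup\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\varepsilon_k\}.$$
The measures of the last two sets tend to $0$, so $\limsup_k\lambda_k^p|E_k|\le C/n$. Since $\nabla w_k=\nabla z_k$ a.e. outside $E_k$,
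$$G_k(u+w_k)\le G_k(u+z_k)+\int_{E_k}\big(a+c_2|\nabla u|^p+C\lambda_k^p\big)\,dx .$$
For large $n$, the upper limit of the last integral is at most $\eta$.

In the Mosco case we can take $\|z_k\|\to0$. Then $|E_k|\to0$, and hence $\|w_k\|\to0$. ∎

The next statement allows the integrand to depend on $\mathbf x$.

**Proposition 10.** *Let $Z\subset\Omega^N$ be relatively closed with $\mu(Z)=0$. Let $f:\Omega^N\times\mathbb R^N\to[0,\infty)$ be Borel, continuous outside $Z\times\mathbb R^N$, and bounded on each set*
$$S_L=\{(\mathbf x,\mathbf s):|s_i|\le L,\ |s_i-s_j|\le L|x_i-x_j|\text{ for all }i,j\}.$$
*Define $F_k,F$ using $f(\mathbf x,u(\mathbf x))$, and let*
$$\bar F(u)=\inf\{\liminf_jF(u_j):u_j\in C_c^\infty(\Omega),\ \|u_j-u\|\to0\}.$$

(a) *If* (M) *holds and $u_k\rightharpoonup u$, then $F(u)\le\liminf_kF_k(u_k)$.*

(b) *If $\mu_k\to\mu$ narrowly, then for each $u\in X$ there are $u_k\rightharpoonup u$ with*
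$$\limsup_k(F_k+G_k)(u_k)\le\bar F(u)+G(u).$$
*In the Mosco case we can take $u_k\to u$ strongly.*

*Proof.* For each $M>0$, the function $f\wedge M$ is bounded, and it is continuous almost everywhere for the limit measure of Proposition 8. In either case of that proposition, its integrals therefore converge. Letting $M\to\infty$ gives (a).

For (b), let $\Phi$ be the Γ-upper limit of $F_k+G_k$ for the $L^p$ metric on $X$. In the Mosco case use the norm of $X$ instead.

Let $u\in C_c^\infty(\Omega)$, and take $w_k$ from Lemma 9. All points $(\mathbf x,u(\mathbf x))$ and $(\mathbf x,(u+w_k)(\mathbf x))$ lie in one set $S_L$, where $f=f\wedge M$ for some $M$. Thus $F_k(u+w_k)\to F(u)$. As $\eta$ is arbitrary, $\Phi\le F+G$ on $C_c^\infty(\Omega)$.

Since $\Phi$ is lower semicontinuous and $G$ is strongly continuous, $\Phi\le\bar F+G$ on $X$. In a metric space the Γ-upper limit is attained by a sequence. If $\Phi(u)<\infty$, that sequence is bounded in $X$ and so converges weakly. If $\Phi(u)=\infty$, take $u_k=u$. ∎

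**Proof of Theorem 1.** By Proposition 10 with $Z=\emptyset$, it suffices to show $\bar F\le F$. For bounded $u$ this follows from bounded q.e. approximation and dominated convergence. This settles the case $p>d$.

Let $p\le d$ and $F(u)<\infty$. Let $\pi$ be the image of $\mu$ under $\mathbf x\mapsto u(\mathbf x)$. Since $\nabla u=0$ a.e. on the preimage of any null set, the image of $|\nabla u|^pdx$ under $u$ has a density $\omega\in L^1(\mathbb R)$. Apply (T) to $\pi$ and $j\omega$. By the chain rule we obtain $\phi_j\in\mathcal T$ with
$$F(\phi_j\circ u)+j\|\phi_j\circ u-u\|^p\le F(u)+1/j .$$
The functions $\phi_j\circ u$ are bounded and converge strongly to $u$. Since $\bar F$ is strongly lower semicontinuous, $\bar F(u)\le\liminf_jF(\phi_j\circ u)\le F(u)$. ∎

**Proof of Theorem 4.** Apply Proposition 10 with $Z=\Delta$ and $f=h(s,t)/|x-y|^p$, set equal to $0$ on $\Delta$. The translation estimate for Sobolev functions gives
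$$\int\frac{|u(x)-u(y)|^p}{|x-y|^p}\,d\mu\le\|K\|_{L^1}\|u\|^p .$$
So strong convergence in $X$ implies convergence of the difference quotients in $L^p(\mu)$. By generalized dominated convergence, $F$ is strongly continuous. Hence $\bar F=F$. ∎

## 4. Proof of Theorem 2

The idea for necessity is as follows. If the marginal condition fails, a perturbation of height $h$ on a set of small volume lowers $F_k$ by order $h$, while raising $G_k$ only by order $h^p$.

**Lemma 11.** *Assume* (S) *and $\sup_k\mu_k(\Omega^N)<\infty$. Let $u\in C_c^\infty(\Omega)$. Let $q_k\rightharpoonup0$ in $X$, with $|q_k|\le1$ and $|\{q_k\ne0\}|\to0$. Then*
$$F(u)\le\liminf_k\big(F_k(u+q_k)+c_2\|q_k\|^p\big).$$

*Proof.* Take $w_k$ from Lemma 9. We have
$$G_k(u+w_k+q_k)\le G_k(u+w_k)+c_2\|q_k\|^p+\int_{\{q_k\ne0\}}\big(a+c_2|\nabla(u+w_k)|^p\big)dx .$$
The last integral tends to $0$ because the $w_k$ are equi-Lipschitz. Uniform continuity of $f$ on bounded sets gives $F_k(u+w_k+q_k)-F_k(u+q_k)\to0$. Apply the Γ-liminf inequality to $u+w_k+q_k\rightharpoonup u$, cancel $G(u)$, and let $\eta\to0$. ∎

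Proposition 7 gives 1⇔2, and Proposition 8 gives 1⇒3. The implications 3⇒4 and, for $N=2$, 4⇒5 are immediate.

For the two remaining implications we make a reduction. Given $z_k\rightharpoonup0$, choose positive $\varepsilon_k\to0$ with $|\{|z_k|>\varepsilon_k\}|\to0$, and set $q_k=(1\wedge|z_k|-\varepsilon_k)^+$. These functions are non-negative and satisfy the hypotheses of Lemma 11. Put
$$D=\limsup_k\int q_k\,d\bar\mu_k,\qquad A=\sup_k\|q_k\|^p .$$
By Proposition 7, (M) follows once we know narrow convergence and $D=0$ for all such sequences.

### 4 implies 1

*Masses.* Take $f=1$. A recovery sequence for $G_k$ at $0$ gives $\mu(\Omega^N)\le\liminf_k\mu_k(\Omega^N)$. A recovery sequence for $F_k+G_k$ at $0$ gives $\limsup_k\mu_k(\Omega^N)\le\mu(\Omega^N)$. So the masses converge.

*Narrow convergence.* For bounded $f$, apply Lemma 11 with zero perturbation to $f$ and to $\sup f-f$. This gives
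$$F_k(u)\to F(u)\qquad\text{for all }u\in C_c^\infty(\Omega). \tag{3}$$
Let $f_0(\mathbf s)=\sum_i(1-\tau_1(s_i))$. For this integrand and $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$, (3) reads $\int(1-\zeta)\,d\bar\mu_k\to\int(1-\zeta)\,d\bar\mu$. Hence $(\mu_k)$ is tight.

Let $\mu'$ be a narrow limit point. By (3), $\mu'$ and $\mu$ have the same image under $\mathbf x\mapsto u(\mathbf x)$ for every $u\in C_c^\infty(\Omega)$. Approximation $(\bar\mu+\bar\mu')$-a.e. extends this to all bounded Borel $u$. Taking $u=\sum_i2^i1_{B_i}$ shows that $\mu'$ and $\mu$ agree on every Borel rectangle $B_1\times\dots\times B_N$. So $\mu_k\to\mu$ narrowly.

*Marginals.* Apply Lemma 11 to $f_0$, $u=0$ and the perturbation $hq_k$, where $0<h\le1$. Here $F_k(hq_k)=\bar\mu_k(\Omega)-h\int q_k\,d\bar\mu_k$, so $hD\le c_2Ah^p$. Dividing by $h$ and letting $h\to0$ gives $D=0$.

### 5 implies 1

*A direction of descent.* We claim there are $\alpha,\beta\in\mathbb R$, $e\in\{\pm1\}$, $c>0$ and $h_0\in(0,1]$ with
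$$f(\alpha+et,\beta)\le f(\alpha,\beta)-ct\qquad(0\le t\le h_0). \tag{4}$$
Since $f$ is symmetric and non-constant, $f(s_0+e\ell,\beta)<f(s_0,\beta)$ for some $s_0,\beta,e$ and $\ell>0$. For small $c>0$, the function $t\mapsto f(s_0+et,\beta)+ct$ attains its maximum over $[0,\ell]$ at some $t_0<\ell$. Then $\alpha=s_0+et_0$ satisfies (4).

*Localization.* Fix $h\in(0,h_0]$ and $\eta>0$. Choose a cubic grid whose hyperplanes are $\bar\mu$-null. Let $Q_1,\dots,Q_m$ be the non-empty intersections of its open cubes with $\Omega$. As $\mu(\Delta)=0$, a fine enough grid has $\sum_i\mu(Q_i\times Q_i)\le\eta$. Now choose:

- functions $\zeta_i\in C_c^\infty(Q_i)$ with $0\le\zeta_i\le1$ and $\int(1-\sum_i\zeta_i)\,d\bar\mu\le\eta$;
- open sets $V_i\Subset\bigcup_{j\ne i}Q_j$ with $\bar\mu(\Omega\setminus(Q_i\cup V_i))\le\eta/m$;
- functions $u_i\in C_c^\infty(\Omega)$ with $|u_i|\le|\alpha|+|\beta|$, $u_i=\alpha$ on $K_i:=\operatorname{supp}\zeta_i$, and $u_i=\beta$ on $V_i$.

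The sets
$$E_i=\big(K_i\times(\Omega\setminus V_i)\big)\cup\big((\Omega\setminus V_i)\times K_i\big)$$
are closed in $\Omega^2$. They satisfy $\mu(E_i)\le\mu(Q_i\times Q_i)+\eta/m$, so $\sum_i\mu(E_i)\le2\eta$.

*Comparison.* If $(x,y)\notin E_i$, then either neither point lies in $K_i$, or one lies in $K_i$ and the other in $V_i$. By (4) and symmetry,
$$F_k(u_i)-F_k(u_i+eh\zeta_iq_k)\ge ch\int\zeta_iq_k\,d\bar\mu_k-C_0\,\mu_k(E_i),$$
where $C_0=2c+\max\{f(s,t):|s|,|t|\le|\alpha|+|\beta|+1\}$.

Narrow convergence gives $F_k(u_i)\to F(u_i)$ and $\limsup_k\mu_k(E_i)\le\mu(E_i)$. Lemma 11 therefore yields
$$\limsup_k\Big(ch\int\zeta_iq_k\,d\bar\mu_k-c_2h^p\|\zeta_iq_k\|^p\Big)\le C_0\,\mu(E_i).$$
The $\zeta_i$ have disjoint supports and $q_k\to0$ in $L^p$, so $\limsup_k\sum_i\|\zeta_iq_k\|^p\le A$. Summing over $i$ gives
$$ch(D-\eta)\le c_2Ah^p+2C_0\eta .$$
Let $\eta\to0$, divide by $h$, and let $h\to0$. This gives $D=0$ and completes the proof of Theorem 2. ∎

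## 5. Proof of Theorem 3

Let $\kappa=(d-1)/(p-1)$. Since $p\le d$, we have $\kappa\ge1$ and $\int_0^1\rho^{-\kappa}d\rho=\infty$.

### Part (a)

Assume that (S) holds with $G_k=G=\|\cdot\|^p$ whenever admissible measures converge in total variation. We prove (T). The plan is to place copies of $\pi$ along a family of curves. Restricting a recovery sequence to these curves then produces the maps $\phi$.

Fix $\pi$ and $\omega$. Increasing $\omega$ only strengthens (T), so assume $\omega(t)\ge e^{-|t|}$. Let $H$ be the Banach space of locally absolutely continuous $\phi:\mathbb R\to\mathbb R$ with $\phi(0)=0$ and
$$\|\phi\|_H^p=\int|\phi'|^p\omega\,dt<\infty .$$
Convergence in $H$ implies locally uniform convergence. Bounded subsets of $H$ are uniformly bounded and equicontinuous on compact intervals. Set
$$J_\pi(\phi)=\int f(\phi(\mathbf s))\,d\pi+\|\phi-\mathrm{id}\|_H^p .$$
We must show $\inf_{\mathcal T}J_\pi\le J_\pi(\mathrm{id})$.

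**Step 1: we may assume that $\pi$ is carried by $(\mathbb R\setminus\{0\})^N$.** Let
$$M=J_\pi(\mathrm{id})+\pi(\mathbb R^N)+1,\qquad\mathcal K=\{\phi\in H:\|\phi-\mathrm{id}\|_H^p\le M\}.$$
Fix $\eta\in(0,1)$. For each $n$, equicontinuity gives $\delta_n>0$ with the following property. Replacing the zero coordinates of any $\mathbf s\in[-n,n]^N$ by $\delta_n$ changes $f(\phi(\mathbf s))$ by at most $\eta$, for all $\phi\in\mathcal K$.

Make this replacement on each set $\{n-1\le|\mathbf s|_\infty<n\}$, and let $\pi'$ be the resulting image of $\pi$. Then $|J_{\pi'}-J_\pi|\le\eta\pi(\mathbb R^N)$ on $\mathcal K\cap(\mathcal T\cup\{\mathrm{id}\})$. If the claim holds for $\pi'$, some $\phi\in\mathcal T$ satisfies $J_{\pi'}(\phi)\le J_{\pi'}(\mathrm{id})+\eta\le M$. Hence $\phi\in\mathcal K$ and
$$J_\pi(\phi)\le J_\pi(\mathrm{id})+\eta+2\eta\pi(\mathbb R^N).$$
Letting $\eta\to0$ proves the claim for $\pi$.

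**Step 2: the curves.** Let $B$ be the open unit ball. Flatten the Lipschitz part of $\partial\Omega$ and take two disjoint closed cubes resting on it. This gives bi-Lipschitz embeddings $\Theta_\pm:\bar B\to\bar\Omega$ with disjoint images, and a set $\Sigma\subset\partial B$ of positive area, such that $\Theta_\pm(B)\subset\Omega$ and $\Theta_\pm(\Sigma)\subset\partial\Omega$. Let $d\theta$ be normalized area on $\Sigma$.

Define $r_\pm:[0,\infty)\to(0,1]$ by
$$\int_{r_\pm(t)}^1\rho^{-\kappa}\,d\rho=\int_0^t\omega(\pm s)^{-1/(p-1)}\,ds .$$
The right side tends to $\infty$ with $t$, by Hölder's inequality and $\omega\in L^1$. So $r_\pm$ is a decreasing, locally Lipschitz homeomorphism with
$$|r_\pm'(t)|^{p-1}\omega(\pm t)=r_\pm(t)^{d-1}\quad\text{a.e.}$$
Its derivative is non-zero a.e., so its inverse $U_\pm$ is locally absolutely continuous. For every locally absolutely continuous $\psi$, a change of variables gives
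$$\int_0^\infty|(\psi\circ r_\pm)'(t)|^p\,\omega(\pm t)\,dt=\int_0^1|\psi'(\rho)|^p\rho^{d-1}\,d\rho. \tag{5}$$
Taking $\psi=U_\pm$ shows that $U_\pm(|\cdot|)\in W_0^{1,p}(B)$, since its truncations form a Cauchy sequence there.

Define $u\in X$ by $u=\pm U_\pm(|\Theta_\pm^{-1}(\cdot)|)$ on $\Theta_\pm(B)$ and $u=0$ elsewhere. It is continuous except at two points. For $\theta\in\Sigma$ and $\pm t>0$, put
$$\gamma_\theta(t)=\Theta_\pm\big(r_\pm(|t|)\,\theta\big)\in\Omega .$$
Then $u(\gamma_\theta(t))=t$. For fixed $t\ne0$, the map $\theta\mapsto\gamma_\theta(t)$ is bi-Lipschitz. Hence
$$\{\theta:\gamma_\theta(t)\in E\}\text{ is null whenever }E\text{ has zero capacity.} \tag{6}$$

For $v\in C_c^\infty(\Omega)$, let $\phi^v_\theta=v\circ\gamma_\theta$, with $\phi_\theta^v(0)=0$. This function vanishes near $0$, because $\gamma_\theta(t)$ approaches $\partial\Omega$ as $t\to0$. By (5) and polar coordinates,
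$$\int_\Sigma\|\phi_\theta^v\|_H^p\,d\theta\le C\|v\|^p. \tag{7}$$
So $v\mapsto\phi^v$ extends to a bounded linear map $X\to L^p(\Sigma;H)$. By q.e. approximation and (6), for every $v\in X$ and $t\neq0$,
$$\phi^v_\theta(t)=v(\gamma_\theta(t))\quad\text{for a.e. }\theta. \tag{8}$$
Using rational $t$, we see that $\phi_\theta^u=\mathrm{id}$ for a.e. $\theta$.

**Step 3: the measures.** Let $\mu$ and $\mu_k$ be the images of $\pi\otimes d\theta$ under
$$(\mathbf s,\theta)\mapsto\gamma_\theta(\mathbf s)\qquad\text{and}\qquad(\mathbf s,\theta)\mapsto\gamma_\theta(\tau_k(\mathbf s)).$$
They are admissible by (6). Their distance in total variation is at most $2\pi(\{|\mathbf s|_\infty>k\})$, which tends to $0$. Also $F(u)=J_\pi(\mathrm{id})<\infty$.

Let $v_k\rightharpoonup u$ be a recovery sequence for (S). By Proposition 10(a) and lower semicontinuity of the norm, $F_k(v_k)\to F(u)$ and $\|v_k\|\to\|u\|$ separately. Uniform convexity gives $\|v_k-u\|\to0$. By (7), (8) and Fubini's theorem,
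$$\int_\Sigma J_\pi(\phi_\theta^{v_k}\circ\tau_k)\,d\theta\le F_k(v_k)+C\|v_k-u\|^p+\int_{|t|>k}\omega\,dt\ \longrightarrow\ J_\pi(\mathrm{id}). \tag{9}$$

Each $\phi=\phi_\theta^{v_k}\circ\tau_k$ is bounded and has $\phi'\in L^1(\mathbb R)$. The functions $\phi_n(t)=\int_0^t\tau_n(\phi'(s))\,ds$ belong to $\mathcal T$, converge uniformly to $\phi$, and satisfy $|\phi_n'-1|\le|\phi'-1|$. Hence $\inf_{\mathcal T}J_\pi\le J_\pi(\phi)$. Together with (9), this proves (T). ∎

### Part (b)

After a translation, $\bar B(0,R)\subset\Omega$ for some $R>0$. Put $\ell(\rho)=\int_\rho^Rt^{-\kappa}dt$, and define $\rho_j\downarrow0$ by $\ell(\rho_j)=3^{jp'}$ for $j\ge0$. Let $\sigma_j$ be the uniform probability measure on $\{|x|=\rho_j\}$, and write $m_j(v)=\int v\,d\sigma_j$. Hölder's inequality along rays and the trace inequality on $\{|x|=R\}$ give
$$|m_j(v)|\le C\big(1+\ell(\rho_j)^{1/p'}\big)\|v\|\le C\,3^j\|v\|\qquad(v\in X). \tag{10}$$
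Define
$$\mu=\sum_{j\ge0}10^{-j}\,\sigma_j\otimes\sigma_{j+1},\qquad\mu_k=\sum_{j<k}10^{-j}\,\sigma_j\otimes\sigma_{j+1}+10^{-k}\,\sigma_k\otimes\sigma_k .$$
By (10), the cut norms are finite and $\|\mu_k-\mu\|_\square\le C(9/10)^k$. The masses converge, so (1) holds.

Let $u$ be the radial function that vanishes for $|x|\ge R$, equals $2^j$ for $|x|=\rho_j$, and is affine in $\ell(|x|)$ on each annulus in between. On $\{\rho_{j+1}<|x|<\rho_j\}$, the integral of $|\nabla u|^p$ is
$$C\,2^{jp}\big(\ell(\rho_{j+1})-\ell(\rho_j)\big)^{1-p}=C'(2/3)^{jp}.$$
So $u\in X$, and clearly $F(u)=0$.

For $v\in X$, write $m_j=m_j(v)$. Jensen's inequality gives
$$F_k(v)\ge\sum_{j<k}10^{-j}(m_{j+1}-2m_j)^4+10^{-k}m_k^4 .$$
Since $m_0=2^{-k}m_k-\sum_{j<k}2^{-j-1}(m_{j+1}-2m_j)$, we obtain
$$|m_0(v)|\le C_*F_k(v)^{1/4},\qquad C_*=\sum_{j\ge0}\big(10^{1/4}/2\big)^j<\infty .$$
If $v_k\rightharpoonup u$, then $m_0(v_k)\to m_0(u)=1$. Therefore
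$$\liminf_k(F_k+G_k)(v_k)\ge C_*^{-4}+G(u)>F(u)+G(u),$$
and $u$ has no recovery sequence. ∎

## 6. Comparison with the earlier hypotheses, and examples

**Condition (1) implies (M).** Finite positive measures of finite cut norm are admissible by [5, Thm 3.4]. Under (1), density of tensor products and convergence of the masses give narrow convergence. Let $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le1$. For $\varphi$ as in the definition of $\|\cdot\|_*$,
$$\Big|\int\varphi(x)\,d(\mu_k-\mu)\Big|\le\|\mu_k-\mu\|_\square\|\psi\|+\int(1-\psi(y))\,d(\mu_k+\mu).$$
Take the supremum over $\varphi$, let $k\to\infty$, and let $\psi\uparrow1$. The second marginal is treated in the same way.

**The converse fails for $p\le d$.** With $\sigma_k$ and $u$ as in the proof of Theorem 3(b), we have $\|\sigma_k\|_{W^{-1,p'}}\ge2^k/\|u\|$. The measures $\|\sigma_k\|_{W^{-1,p'}}^{-2}\,\sigma_k\otimes\sigma_k$ have cut norm $1$ and tend to $0$ in total variation.

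**Simple criteria for (M).** By Proposition 7, narrow convergence alone gives (M) in each of these cases:

- the marginals do not depend on $k$;
- the marginals have equi-integrable densities;
- $\bar\mu_k(B(x,t))\le Ct^\alpha$ for all $k,x,t$, with some $\alpha>d-p$;
- $p>d$.

**A threshold.** Let $p<d$ and $\Omega=(0,1)^d$. Let $\nu_k$ be normalized Lebesgue measure on the $k^d$ balls of radius $r_k\le1/(4k)$ centred in the cells of side $1/k$. Put $b_k=(k^dr_k^{d-p})^{-1/(p-1)}$. Splitting the Wolff integral at $r_k$ and $1/k$ shows that, for fixed $r$ and large $k$,
$$C^{-1}b_k\le W_r^{\nu_k}\le C(b_k+r^{p'})\quad\text{on the balls.}$$
Take $\mu_k=\nu_k\otimes\nu_k$, $\mu=dx\,dy$, and any non-constant symmetric $f$ satisfying (T). By Theorems 1 and 2, (S) holds if and only if $k^dr_k^{d-p}\to\infty$. For $p=2$ the threshold is the critical size of Cioranescu and Murat [8].

**Condition (2) implies (T).** An averaged form of (2) is enough. Suppose there are probability measures $P_j$ on $[j,\infty)$ with
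$$f_j(\mathbf s):=\int f(\tau_\lambda(\mathbf s))\,dP_j(\lambda)\le C(1+f(\mathbf s))\qquad\text{for all }j,\mathbf s. \tag{11}$$
Then $f_j=f$ on $[-j,j]^N$, so $\int f_j\,d\pi\to\int f\,d\pi$ by dominated convergence. The infimum in (T) is at most $\int f_j\,d\pi+\int_{|t|>j}\omega\,dt$, so (T) holds. Condition (2) is the case in which the $P_j$ are Dirac masses.

**The converse fails.** Let $f(s,t)=h(|s-t|)$, where $h\ge0$ is continuous, integrable, unbounded, and zero at the integers. The function $\lambda\mapsto|\tau_\lambda(s)-\tau_\lambda(t)|$ is non-decreasing, with slope at least $1$ wherever it lies strictly between $0$ and $|s-t|$. Hence
$$\int_j^{j+1}f(\tau_\lambda(s),\tau_\lambda(t))\,d\lambda\le f(s,t)+\|h\|_{L^1},$$
which is (11). On the other hand, apply (2) with $s=\lambda-z$ and $t=s+n$, where $\lambda\ge z\ge0$ and $n\ge z$ is an integer. This would give $h(z)\le C$ for every $z$, which is false.

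**A family in which (T) is decided.** For $r>0$ and $b\in\mathbb R$, the integrand $|t-bs|^r$ satisfies (T) if and only if $b\in\{-1,0,1\}$.

For these three values, (2) holds. Otherwise, exchanging the variables and dropping a constant factor if necessary, assume $|b|>1$. Take
$$\pi=\sum_{j\ge0}(j+1)^{-2}\delta_{(b^j,b^{j+1})},\qquad\omega=1_{[0,1]},$$
so that $\int f\,d\pi=0$. For $\phi\in\mathcal T$ we have $\phi(1)=-\sum_{j\ge0}b^{-j-1}\big(\phi(b^{j+1})-b\phi(b^j)\big)$. Therefore
$$|\phi(1)|\le C\Big(\int f(\phi(\mathbf s))\,d\pi\Big)^{1/r},\qquad\text{while}\qquad|\phi(1)-1|^p\le\int|\phi'-1|^p\omega\,dt .$$
So the infimum in (T) is positive, and (T) fails.
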